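# Global hypoellipticity in algebras of generalized functions: a first order criterion and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a condition on a symbol and its gradient under which the corresponding pseudo-differential operator on $\mathbb R^n$ is globally hypoelliptic in the Colombeau algebra of rapidly decreasing generalized functions. The condition is necessary and sufficient for hypoellipticity to persist under perturbation by derivatives of the symbol. Together with a lower bound, it characterizes the persistence of parametrices in the same way. Garetto's theorems on global hypoellipticity in the weak sense are thereby obtained under weaker hypotheses, with exact conclusions, and with converses.

**Key words:** Colombeau algebras, pseudo-differential operators, global hypoellipticity, parametrix

AMS mathematics subject classification: 46F30, 47G30, 35H10

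## 1. Introduction

The global theory of hypoelliptic operators on $\mathbb R^n$ (see [1]) was carried over to Colombeau algebras by Garetto [3]. She considers regular symbols $(a_\epsilon)_\epsilon$ on $\mathbb R^{2n}$ such that, for a weight function $\Lambda$, some $\rho>0$, all $\gamma$ and all $\epsilon\in(0,1]$,
$$
|a_\epsilon(z)|\ge c\,\epsilon^N\Lambda(z)^l,\qquad |\partial^\gamma a_\epsilon(z)|\le c_\gamma|a_\epsilon(z)|\Lambda(z)^{-\rho|\gamma|},\qquad |z|\ge R. \tag{1.1}
$$
Her main results [3, Theorems 8.1 and 8.2] state that the operator $A$ then has a parametrix, and that $u$ is $\mathcal S$-regular whenever $Au$ is. Both conclusions hold in the weak sense, that is, after testing against Schwartz functions.

In the local theory, Garetto, Gramchev and Oberguggenberger [6] allowed the radius and the constants $c_\gamma$ to be slow scale nets. Related sufficient conditions are in [7, 9, 10]. Necessary conditions on the symbol were found for constant coefficient operators in [4, 5]. For operators independent of $\epsilon$, the stability of global regularity under lower order perturbations of a hypoelliptic symbol is studied in [11]. We know of no converse to the theorems of [3].

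Here we replace (1.1) by the requirement that
$$
|a_\epsilon(z)|\ge\epsilon^N,\qquad |\nabla a_\epsilon(z)|\le\epsilon^\kappa|a_\epsilon(z)|\qquad\text{for }\ \epsilon^{-\delta}\le|z|\le\epsilon^{-M}, \tag{1.2}
$$
where $0<\delta<M$ are arbitrary and $N,\kappa>0$ may depend on them. Higher derivatives, weight functions and decay of $\nabla a/a$ in $z$ do not appear. The condition is strictly weaker than (1.1), even when (1.1) is taken with slow scale radius and constants as in [6].

Sections 2 and 3 contain the notation and the classes of symbols. In Section 4 we show that (1.2) gives exact regularity and, with a uniform lower bound, an exact parametrix. In Section 5 we show that when (1.2) fails, these properties are destroyed by a perturbation $a+c\,\partial^\gamma a$ with $c$ of slow scale.

The main results, Theorems 6.1 and 6.2, are the resulting equivalences, valid for all the regular symbols of [3]. Theorem 6.3 treats tempered generalized functions and recovers the weak conclusions of [3] from (1.2) for small $M$ only. The converses concern an operator together with its perturbations. Example 3 shows that they fail for a single operator.

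Several ideas are borrowed. The description of $\mathcal S$-regularity by points of fast scale is due to Vernaeve [12], and Lemma 2.1 is a phase space form of it. We also use diagonal (overspill) arguments as in [12, 13], and coherent states as in [2]. The perturbations are modelled on Hörmander's comparison of constant coefficient operators [8, Section 10.4]. Proposition 5.2 adapts two classical arguments: the proof that the spectrum of a bounded operator is nonempty, and Goursat's proof of Cauchy's theorem.

We close with examples and with the case of differential operators, where (1.2) becomes a condition on the complex zeros of the symbol.

## 2. Basic notions

A net of numbers is *moderate* if it is $O(\epsilon^{-N})$ for some $N$. It is *negligible* if it is $O(\epsilon^q)$ for all $q$, and of *slow scale* if it is $O(\epsilon^{-\eta})$ for all $\eta>0$. As in [3], nets are bounded in each relevant seminorm while $\epsilon$ stays in a compact subset of $(0,1]$. We often omit the index $\epsilon$.

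Let $(\cdot,\cdot)$ be the $L^2$ product, linear in the first entry, and put
$$\|f\|_k=\max_{|\alpha+\beta|\le k}\|x^\alpha\partial^\beta f\|_{L^2}.$$
A net $(u_\epsilon)_\epsilon$ in $\mathcal S(\mathbb R^n)$ belongs to $\mathcal E_{\mathcal S}$ if every $\|u_\epsilon\|_k$ is moderate, and to $\mathcal N_{\mathcal S}$ if every $\|u_\epsilon\|_k$ is negligible. It belongs to $\mathcal E^\infty_{\mathcal S}$ if $\|u_\epsilon\|_k=O(\epsilon^{-N})$ with $N$ independent of $k$.

Let $\mathcal E_\tau$ consist of the nets of smooth functions such that, for each $\alpha$, $|\partial^\alpha u_\epsilon(x)|\le C\epsilon^{-N}\langle x\rangle^N$ for some $C,N$. Then
$$
\mathcal G^\infty_{\mathcal S}=\mathcal E^\infty_{\mathcal S}/\mathcal N_{\mathcal S}\ \subset\ \mathcal G_{\mathcal S}=\mathcal E_{\mathcal S}/\mathcal N_{\mathcal S}\ \subset\ \mathcal G_{\tau,\mathcal S}=\mathcal E_\tau/\mathcal N_{\mathcal S}.
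$$
Weak equality $u=_{g.t.d.}v$ means that $(u_\epsilon-v_\epsilon,\psi)$ is negligible for every $\psi\in\mathcal S$.

For $m\ge0$, let $S_0^m$ be the space of smooth functions on $\mathbb R^{2n}$ with finite seminorms
$$|a|_{m,k}=\max_{|\gamma|\le k}\sup_z\langle z\rangle^{-m}|\partial^\gamma a(z)|.$$
Put $\mathrm{Op}(a)f(x)=(2\pi)^{-n}\int e^{ix\xi}a(x,\xi)\hat f(\xi)\,d\xi$. The Fourier transform of $\mathrm{Op}(a)^*f$ is $\int e^{-ix\xi}\overline{a(x,\xi)}f(x)\,dx$. Integration by parts in these two formulas gives, for each $k$, some $k'$ and $C$ with
$$
\|\mathrm{Op}(a)f\|_k+\|\mathrm{Op}(a)^*f\|_k\le C|a|_{m,k'}\|f\|_{k'}. \tag{2.1}
$$
The operator $u\mapsto(u,\psi)f$ has the symbol
$$\sigma_{f,\psi}(x,\xi)=e^{-ix\xi}f(x)\overline{\hat\psi(\xi)}.$$
This symbol lies in $\mathcal S(\mathbb R^{2n})$ and depends continuously on $f,\psi\in\mathcal S$.

For $z=(x,\xi)$ let $U_zf(y)=e^{iy\xi}f(y-x)$. Put $g(y)=\pi^{-n/4}e^{-|y|^2/2}$, $g_z=U_zg$ and $\bar dz=(2\pi)^{-n}dz$. We use the standard facts
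$$
U_z^*\mathrm{Op}(a)U_z=\mathrm{Op}(a(z+\cdot)),\qquad |a(z+\cdot)|_{m,k}\le C\langle z\rangle^m|a|_{m,k}, \tag{2.2}
$$
$$
\|U_zf\|_k\le C_k\langle z\rangle^k\|f\|_k,\qquad |(f,U_z\psi)|\le C_k\langle z\rangle^{-k}\|f\|_k\|\psi\|_k, \tag{2.3}
$$
$$
f=\int(f,g_z)g_z\,\bar dz. \tag{2.4}
$$
The last formula holds weakly for $f\in\mathcal S'$ (see [2]). By (2.3),
$$
\Big\|\int_{|z|>s}(f,g_z)g_z\,\bar dz\Big\|_k\le C_k\,s^{-1}\|f\|_{k+2n+1},\qquad s\ge1. \tag{2.5}
$$
For $0<\delta<M$ we write
$$\Omega_\epsilon(\delta,M)=\{z\in\mathbb R^{2n}:\ \epsilon^{-\delta}\le|z|\le\epsilon^{-M}\}.$$

**Lemma 2.1.** *A net $u\in\mathcal E_{\mathcal S}$ belongs to $\mathcal E^\infty_{\mathcal S}$ if and only if $\sup_{z\in\Omega_\epsilon(\delta,M)}|(u_\epsilon,g_z)|$ is negligible for all $0<\delta<M$.*

*Proof.* Necessity follows from (2.3). For sufficiency, fix $k$, put $\delta=1/(k+2n)$, and choose $M>\delta$ with $\epsilon^M\|u_\epsilon\|_{k+2n+1}=O(1)$.

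In (2.4), the ball $|z|<\epsilon^{-\delta}$ contributes at most $C_k\epsilon^{-1}\|u_\epsilon\|_0$ to $\|u_\epsilon\|_k$. The annulus contributes a negligible net, and the exterior contributes $O(1)$ by (2.5). The resulting exponent is independent of $k$. ∎

**Lemma 2.2** (cf. [12, Section 4]). *If $w=_{g.t.d.}0$ and $f\in\mathcal E^\infty_{\mathcal S}$, then $(w_\epsilon,f_\epsilon)$ is negligible.*

*Proof.* For each $q$ the family $\epsilon^{-q}w_\epsilon$ is weakly bounded in $\mathcal S'$. By the Banach–Steinhaus theorem, $|(w_\epsilon,f_\epsilon)|\le C\epsilon^q\|f_\epsilon\|_k$ for some $k$. This is $O(\epsilon^{q-N})$ with $N$ independent of $q$. ∎

An integral operator $R$ has *$\mathcal S$-regular kernel* if its kernel lies in $\mathcal E^\infty_{\mathcal S}(\mathbb R^{2n})$. Such an operator maps $\mathcal G_{\mathcal S}$ into $\mathcal G^\infty_{\mathcal S}$. Applying (2.3) in the second variable of the kernel gives
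$$
(R_\epsilon U_{z_\epsilon}f_\epsilon)_\epsilon\in\mathcal N_{\mathcal S}\qquad\text{if } f\in\mathcal E^\infty_{\mathcal S}\text{ and } z_\epsilon\in\Omega_\epsilon(\delta,M). \tag{2.6}
$$

## 3. Symbols and conditions of hypoellipticity

**Definition 3.1.** For $\rho\ge0$, let $\Gamma_\rho$ be the set of nets $a=(a_\epsilon)_\epsilon$ for which there are $m,N\ge0$ such that
$$
|\partial^\gamma a_\epsilon(z)|\le C_\gamma\epsilon^{-N}\langle z\rangle^{m-\rho|\gamma|}\qquad\text{for all }\gamma. \tag{3.1}
$$
We put $\Gamma_+=\bigcup_{\rho>0}\Gamma_\rho\subset\Gamma_0$.

The weight functions of [3] satisfy $c\langle z\rangle^\mu\le\Lambda(z)\le C\langle z\rangle$ with $\mu>0$. Hence $\Gamma_+$ is the union of all the classes $\mathcal S^m_{\Lambda,\rho,N}$ of regular symbols in [3].

Let $a\in\Gamma_0$ and $A=(\mathrm{Op}(a_\epsilon))_\epsilon$. By (2.1), $A$ and $A^*$ act on $\mathcal G_{\mathcal S}$ and on $\mathcal G^\infty_{\mathcal S}$. Moreover, $AR$ and $RA$ have $\mathcal S$-regular kernel whenever $R$ does. By Lemma 2.2, $A$ preserves weak equality in $\mathcal G_{\mathcal S}$.

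**Definition 3.2.** The operator $A$ is *globally hypoelliptic* if $u\in\mathcal G_{\mathcal S}$ and $Au\in\mathcal G^\infty_{\mathcal S}$ imply $u\in\mathcal G^\infty_{\mathcal S}$.

A *parametrix* of $A$ is an operator $P$ with symbol in $\Gamma_0$ such that
$$
PA=I+R_1,\qquad AP=I+R_2\qquad\text{on }\mathcal G_{\mathcal S}, \tag{3.2}
$$
where $R_1,R_2$ have $\mathcal S$-regular kernel. If (3.2) holds with $=_{g.t.d.}$, we call $P$ a *weak parametrix*.

An operator with a parametrix is clearly globally hypoelliptic.

**Definition 3.3.** A symbol $a\in\Gamma_0$ satisfies $H(\delta,M)$ if there are $N,\kappa>0$ such that (1.2) holds for small $\epsilon$. It satisfies $H_L(\delta,M)$ if, in addition, for small $\epsilon$,
$$
|a_\epsilon(z)|\ge\epsilon^L\langle z\rangle^{-L}\qquad\text{on }\Omega_\epsilon(\delta,M). \tag{3.3}
$$
We consider three conditions:

- $(H)$: $H(\delta,M)$ holds for all $0<\delta<M$.
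- $(H^+)$: for some $L>0$, $H_L(\delta,M)$ holds for all $0<\delta<M$.
- $(H_w)$: for some $L,M>0$, $H_L(\delta,M)$ holds for all $\delta\in(0,M)$.

Condition $(H^+)$ implies the other two.

The estimates (1.1) imply $(H^+)$, with $\kappa=\delta\mu\rho/2$ and $L=N+|l|+1$. Only the case $|\gamma|=1$ of the derivative estimates is needed for this, and $R$ and $c_\gamma$ may be slow scale nets.

**Definition 3.4.** A *slow scale symbol* is a net $c$ such that $|c_\epsilon|_{0,k}$ is of slow scale for every $k$. An *admissible perturbation* of $a\in\Gamma_0$ is a finite sum
$$a+\sum_{\gamma\ne0}c_\gamma\,\partial^\gamma a$$
in which the $c_\gamma$ are slow scale symbols.

Admissible perturbations belong to $\Gamma_0$, and $a$ itself is one of them.

## 4. Local solutions and the parametrix

Near a point where (1.2) holds, the operator is close to a multiple of the identity. The first lemma makes this precise.

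**Lemma 4.1.** *Fix $m,N,\kappa>0$ and constants $C_k$. Let $0<h\le1$, and let $b\in S^m_0$ satisfy*
$$
b(0)=1,\qquad |b|_{m,k}\le C_kh^{-N}\ \text{ for all }k,\qquad |\nabla b(w)|\le h^\kappa|b(w)|\ \text{ for }|w|\le2h^{-\kappa/2}.
$$
*Then, with $m'=m+2N/\kappa+1$,*
$$
|b-1|_{m',k}=O(h^{\kappa/4})\qquad\text{for all }k. \tag{4.1}
$$
*Moreover, for every $q$ there are $f,r\in\mathcal S$, depending continuously on $b$, such that*
$$
\mathrm{Op}(b)^*f=g+r,\qquad\|f-g\|_k=O(h^{\kappa/4}),\qquad\|r\|_k=O(h^q)\quad\text{for all }k.
$$
*There are $f',r'$ with the same properties for $\mathrm{Op}(b)$. All the estimates are uniform in $h$ and $b$.*

*Proof.* Put $e=b-1$. By Gronwall's inequality, $b$ is uniformly bounded on $|w|\le2h^{-\kappa/2}$. Hence $|e|\le Ch^{\kappa/2}$ on this ball. On the same ball, every derivative of $e$ is $O(h^{-N-m\kappa/2})$.

Apply the interpolation inequality
$$\|e\|_{C^k}\le C\|e\|_{C^0}^{1-k/l}\|e\|_{C^l}^{k/l}$$
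on balls of radius one, with $l$ large. It shows that every derivative of $e$ is $O(h^{\kappa/4})$ on $|w|\le h^{-\kappa/2}$. For $|w|\ge h^{-\kappa/2}$ we have $h^{-N}\langle w\rangle^m\le h^{\kappa/4}\langle w\rangle^{m'}$. This proves (4.1).

Let $E=\mathrm{Op}(e)^*$. By (2.1), $\|E^ig\|_k=O(h^{i\kappa/4})$ for all $i,k$. Choose an integer $J\ge\max(1,4q/\kappa)$ and set
$$f=\sum_{i<J}(-E)^ig,\qquad r=-(-E)^Jg.$$
To obtain $f'$ and $r'$, use $E=\mathrm{Op}(e)$ instead. ∎

Suppose now that $a\in\Gamma_0$ satisfies $H(\delta/2,2M)$. We may assume $\kappa\le\delta$. For small $\epsilon$ and $z\in\Omega_\epsilon(\delta,M)$, the ball of radius $2\epsilon^{-\kappa/2}$ about $z$ lies in $\Omega_\epsilon(\delta/2,2M)$. By (2.2), the lemma applies, uniformly in $z$, to
$$h=\epsilon,\qquad b=a_\epsilon(z+\cdot)/a_\epsilon(z).$$
Write $f_z,r_z,f'_z,r'_z$ for the resulting functions. For $z\in\Omega_\epsilon(\delta,M)$ and $u\in\mathcal S'$ we obtain
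$$
|\partial^\gamma a(z)|\le C_\gamma\epsilon^{\kappa/4}|a(z)|\qquad(\gamma\neq0), \tag{4.2}
$$
$$
a(z)^{-1}(Au,U_zf_z)=(u,g_z)+(u,U_zr_z), \tag{4.3}
$$
$$
a(z)^{-1}AU_zf'_z=g_z+U_zr'_z. \tag{4.4}
$$

**Proposition 4.1.** *If $a\in\Gamma_0$ satisfies $(H)$ or $(H^+)$, then every admissible perturbation of $a$ satisfies the same condition.*

*Proof.* Let $\tilde a$ be an admissible perturbation. By (4.2), on each annulus and for small $\epsilon$,
$$|\tilde a-a|+|\nabla\tilde a|\le\epsilon^{\kappa/8}|a|.$$
Hence $|\tilde a|\ge|a|/2$ and $|\nabla\tilde a|\le2\epsilon^{\kappa/8}|\tilde a|$. ∎

**Proposition 4.2.** *If $a\in\Gamma_0$ satisfies $(H)$, then $A$ is globally hypoelliptic.*

*Proof.* Let $u\in\mathcal E_{\mathcal S}$ and $Au\in\mathcal E^\infty_{\mathcal S}$. By (4.3) and (2.3), for all $k,q$,
$$
\sup_{z\in\Omega_\epsilon(\delta,M)}|(u,g_z)|\le C\epsilon^{\delta k-N}\|Au\|_k+C\epsilon^q\|u\|_0 .
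$$
Here $N$ does not depend on $k$ or $q$, so the left side is negligible. Lemma 2.1 concludes the proof. ∎

**Proposition 4.3.** *Let $a\in\Gamma_0$. Under $(H^+)$ the operator $A$ has a parametrix. Under $(H_w)$ it has a weak parametrix.*

*Proof.* In the first case put $M_j=j$. In the second put $M_j=M/2$, with $M$ as in $(H_w)$. We consider only integers $j$ so large that $1/j<M_j\le j$.

Apply Lemma 4.1 on $\Omega_\epsilon(1/j,M_j)$ with $q=2j^2+1$. We obtain numbers $\epsilon_j\downarrow0$ such that, for $\epsilon\le\epsilon_j$ and $z$ in this annulus, (3.3) holds and
$$
\|f_z-g\|_j+\|f_z'-g\|_j\le1,\qquad\|r_z\|_j+\|r'_z\|_j\le\epsilon^{2j^2}.
$$
For $\epsilon_{j+1}<\epsilon\le\epsilon_j$ we use this value $j=j(\epsilon)$ and put $K_\epsilon=\Omega_\epsilon(1/j,M_j)$. Define
$$
Pu=\int_{K_\epsilon}a(z)^{-1}(u,U_zf_z)\,g_z\,\bar dz,\qquad P'u=\int_{K_\epsilon}a(z)^{-1}(u,g_z)\,U_zf'_z\,\bar dz .
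$$
For the remaining large $\epsilon$, put $P=P'=0$.

The symbol of $P$ is
$$p(w)=\int_{K_\epsilon}a(z)^{-1}\sigma_{g,f_z}(w-z)\,\bar dz.$$
Since $j(\epsilon)\to\infty$, every Schwartz seminorm of $\sigma_{g,f_z}$ is bounded uniformly in $\epsilon$ and $z$. Thus
$$
|\partial^\gamma p(w)|\le C_\gamma\epsilon^{-L}\int\langle z\rangle^L\langle w-z\rangle^{-L-2n-1}dz\le C'_\gamma\epsilon^{-L}\langle w\rangle^L .
$$
So $p\in\Gamma_0$. The same argument applies to $P'$.

By (4.3) and (4.4), both $PAu$ and $AP'u$ equal $\int_{K_\epsilon}(u,g_z)g_z\,\bar dz$ up to a term containing $r_z$ or $r'_z$. For $j\ge k+2n$, the norm $\|\cdot\|_k$ of that term is at most
$$C_k\epsilon^{2j^2-j(k+2n)}\|u\|_0\le C_k\epsilon^{j^2}\|u\|_0 .$$
It is therefore negligible. By (2.4), on $\mathcal G_{\mathcal S}$ we have
$$
PA=AP'=I+R-W, \tag{4.5}
$$
where
$$
Ru=-\int_{|z|<\epsilon^{-1/j}}(u,g_z)g_z\,\bar dz,\qquad Wu=\int_{|z|>\epsilon^{-M_j}}(u,g_z)g_z\,\bar dz .
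$$
The kernel of $R$ is $-\int_{|z|<\epsilon^{-1/j}}g_z(x)\overline{g_z(y)}\,\bar dz$. Its seminorms are of slow scale, because $j(\epsilon)\to\infty$. Hence $R$ has $\mathcal S$-regular kernel.

In the first case, $W=0$ on $\mathcal G_{\mathcal S}$ by (2.5). In the second case, $Wu=_{g.t.d.}0$ for all $u\in\mathcal G_{\mathcal S}$, because $(g_z,\psi)$ decreases rapidly for $\psi\in\mathcal S$.

Finally, computing $PAP'$ in two ways from (4.5) gives $P-P'=RP'-PR$. Therefore
$$AP=I+R+A(RP'-PR).$$
These last two equalities are exact in the first case. In the second case they hold weakly, since $A$ and $P$ preserve weak equality. ∎

## 5. Symbols which violate the condition

In this section $a\in\Gamma_+$ is a symbol that does not satisfy $(H)$. A net defined on a sequence $\mathsf E\subset(0,1]$ is extended by zero outside $\mathsf E$.

**Lemma 5.1.** *There are $0<\delta<M$, a sequence $\mathsf E$ decreasing to $0$, and points $z_\epsilon\in\Omega_\epsilon(\delta,M)$, $\epsilon\in\mathsf E$, such that one of the following holds along $\mathsf E$.*

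a) *The net $A_\epsilon g_{z_\epsilon}$ belongs to $\mathcal N_{\mathcal S}$.*

b) *There are $\gamma\ne0$ and $\kappa,m'>0$ with these properties. The nets $\lambda_\epsilon=\partial^\gamma a_\epsilon(z_\epsilon)$ and $1/\lambda_\epsilon$ are moderate. The symbols*
$$b_\epsilon=\lambda_\epsilon^{-1}a_\epsilon(z_\epsilon+\cdot),\qquad e_\epsilon=\partial^\gamma b_\epsilon-1$$
*satisfy, for every $k$,*
$$
|b_\epsilon|_{m',k}\ \text{ is of slow scale},\qquad |e_\epsilon|_{m',k}=O(\epsilon^\kappa). \tag{5.1}
$$

*Proof.* Some condition $H(\delta,M)$ fails. So there are $\epsilon_i\downarrow0$ and $z_{\epsilon_i}\in\Omega_{\epsilon_i}(\delta,M)$ at which either $|a|<\epsilon_i^{\,i}$ or $|\nabla a|>\epsilon_i^{1/i}|a|$.

Pass to a subsequence $\mathsf E$ along which all the limits
$$
t_\beta=\lim\frac{\log|\partial^\beta a_\epsilon(z_\epsilon)|}{\log\epsilon}
$$
exist, the value $+\infty$ being allowed. The choice of the points gives
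$$
\min_{|\beta|=1}t_\beta\le t_0. \tag{5.2}
$$
By (3.1), $t_\beta\ge\delta\rho|\beta|-N-Mm$. Thus $t_\beta\to\infty$ as $|\beta|\to\infty$.

Given $q$, choose an integer $K\ge1$ such that $s=\rho K-m\ge0$ and $\delta s-N\ge q$. For $|\alpha|\ge K$, Peetre's inequality gives
$$|\partial^\alpha a(z_\epsilon+w)|\le C_\alpha\epsilon^q\langle w\rangle^s.$$
Put $m'=K+s$. Taylor's formula then yields, for every $\beta$,
$$
|\partial^\beta a(z_\epsilon+w)-\partial^\beta a(z_\epsilon)|\le C_\beta\langle w\rangle^{m'}\Big(\epsilon^q+\sum_{0<|\alpha|<K}|\partial^{\alpha+\beta}a(z_\epsilon)|\Big). \tag{5.3}
$$

Suppose first that all $t_\beta$ are infinite. Then (5.3) and (2.1)–(2.3) give $\|Ag_{z_\epsilon}\|_k=O(\epsilon^{q-Mk})$ for all $q,k$. This is a).

Otherwise, $t=\min_\beta t_\beta$ is finite and is attained at finitely many $\beta$. Among these choose $\gamma$ of maximal length. By (5.2), $\gamma\ne0$. There is $\kappa>0$ such that $t_\beta\ge t+2\kappa$ whenever $|\beta|>|\gamma|$.

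Now $|\lambda_\epsilon|=\epsilon^{t+o(1)}$. Hence $\partial^\beta a(z_\epsilon)/\lambda_\epsilon$ is of slow scale for all $\beta$, and is $O(\epsilon^\kappa)$ for $|\beta|>|\gamma|$. Taking $q=t+2\kappa$ in (5.3) gives (5.1). ∎

By Lemma 2.1, the net $(g_{z_\epsilon})_{\epsilon\in\mathsf E}$ defines an element of $\mathcal G_{\mathcal S}\setminus\mathcal G^\infty_{\mathcal S}$. In case a), therefore, $A$ is not globally hypoelliptic and has no parametrix. The next two propositions then hold with $c=0$, and in their proofs we assume b). We write $B=\mathrm{Op}(b_\epsilon)$ and $E=\mathrm{Op}(e_\epsilon)$.

**Proposition 5.1.** *There are $\gamma\ne0$ and a slow scale symbol $c$ such that $\mathrm{Op}(a+c\,\partial^\gamma a)$ annihilates an element of $\mathcal G_{\mathcal S}\setminus\mathcal G^\infty_{\mathcal S}$.*

*Proof.* Let $\sigma=\sigma_{Bg,g}$. Its Schwartz seminorms are of slow scale, and $\mathrm{Op}(\sigma)g=Bg$.

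Choose $\chi\in C_c^\infty(\mathbb R^{2n})$ equal to $1$ near $0$, and put $\chi_\epsilon(w)=\chi(\epsilon^{\kappa/(2m')}w)$. On the support of $\chi_\epsilon$, the function $e_\epsilon$ and all its derivatives are $O(\epsilon^{\kappa/2})$. So, after finitely many elements of $\mathsf E$ are discarded,
$$
c_\epsilon(z_\epsilon+w)=-\frac{\chi_\epsilon(w)\sigma(w)}{1+e_\epsilon(w)}
$$
defines a slow scale symbol. We have
$$(a+c\,\partial^\gamma a)(z_\epsilon+\cdot)=\lambda(b-\chi_\epsilon\sigma).$$
By (2.2),
$$
\mathrm{Op}(a+c\,\partial^\gamma a)g_{z_\epsilon}=\lambda\,U_{z_\epsilon}\mathrm{Op}\big((1-\chi_\epsilon)\sigma\big)g .
$$
The right side is negligible, since $(1-\chi_\epsilon)\sigma$ is negligible in $\mathcal S(\mathbb R^{2n})$. ∎

To destroy the parametrix, a constant coefficient $c$ suffices.

**Proposition 5.2.** *There are $\gamma\ne0$ and a slow scale net of complex numbers $c$ such that $\mathrm{Op}(a+c\,\partial^\gamma a)$ has no parametrix.*

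*Proof.* Take $\gamma$ from b), and suppose that a parametrix exists for every slow scale net $c$. Throughout, $\epsilon\in\mathsf E$ is small and $\|\cdot\|=\|\cdot\|_0$. For $c\in\mathbb C$ put
$$
T(c)=B+c(I+E)=\lambda^{-1}U_{z_\epsilon}^*\mathrm{Op}(a+c\,\partial^\gamma a)U_{z_\epsilon}.
$$
We construct an approximate matrix element of $T(c)^{-1}$. Its contour integral over a large square will be close to $2\pi i$, and Goursat's argument will show that this is impossible.

*Step 1: solvability.* We claim the following. For every slow scale net $c_\epsilon$ and every $f\in\mathcal E^\infty_{\mathcal S}$, there are $u,v\in\mathcal E^\infty_{\mathcal S}$ such that $\|T(c_\epsilon)u-f\|$ and $\|T(c_\epsilon)^*v-f\|$ are negligible.

Let $P$ be a parametrix of $A_c=\mathrm{Op}(a+c\,\partial^\gamma a)$. By (2.2), the operator $\tilde P=\lambda U_{z_\epsilon}^*PU_{z_\epsilon}$ has its symbol in $\Gamma_0$. By (3.2) and (2.6), we may take $u=\tilde Pf$.

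For $\psi\in\mathcal E_{\mathcal S}$, the net $\theta=(A_c^*P^*-I-R_1^*)\psi$ satisfies
$$\|\theta\|^2=(\psi,(PA_c-I-R_1)\theta),$$
which is negligible. Apply this to $\psi=U_{z_\epsilon}f$ and use (2.6) for $R_1^*$. It follows that we may take $v=\tilde P^*f$.

*Step 2: a solution for large $c$.* Fix $J$. By (5.1) and (2.1), the following holds for small $\epsilon$. If $X$ is a product of at most $J$ factors $B$ and $E$, of which $l$ are equal to $E$, then
$$
\|Xg\|\le\epsilon^{\kappa l-\kappa/2}. \tag{5.4}
$$
Choose $J=J(\epsilon)\to\infty$ so slowly that (5.4) still holds and $2^J\le1/\epsilon$.

The net $\varrho=\epsilon^{-1/\sqrt J}\ge1$ is of slow scale, and $\epsilon^\kappa\le1/\varrho$ for small $\epsilon$. Let $Q=Q_\epsilon$ be the square $|\mathrm{Re}\,c|,|\mathrm{Im}\,c|\le\varrho$. For $c\in\partial Q$ put
$$
Y=-(c^{-1}B+E),\qquad w(c)=c^{-1}\sum_{j<J}Y^jg .
$$
Then $T(c)=c(I-Y)$. By (5.4), $\|Y^jg\|\le\epsilon^{-\kappa/2}(2/\varrho)^j$ for $j\le J$. Hence
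$$
\|w(c)\|\le\epsilon^{-1-\kappa/2},\qquad\|T(c)w(c)-g\|=\|Y^Jg\|\le\epsilon^{\sqrt J-1-\kappa/2}. \tag{5.5}
$$
The last bound is negligible. Since $w(c)$ is a polynomial in $1/c$, (5.4) also gives
$$
\frac1{2\pi i}\oint_{\partial Q}(w(c),g)\,dc=\sum_{j<J}((-E)^jg,g)=1+O(\epsilon^{\kappa/2}). \tag{5.6}
$$

*Step 3: uniform solvability of the adjoint equation.* Put
$$
d_N(\epsilon,c)=\inf\{\|T(c)^*v-g\|:\ v\in\mathcal S,\ \|v\|\le\epsilon^{-N}\}.
$$
We claim that $\sup_{c\in Q}d_N(\epsilon,c)$ is negligible for some $N\in\mathbb N$.

If not, then for every $N$ there are a number $q_N$, an infinite set $\mathsf E_N\subset\mathsf E$, and points $c_\epsilon\in Q_\epsilon$ with $d_N(\epsilon,c_\epsilon)>\epsilon^{q_N}$ on $\mathsf E_N$. Passing to infinite subsets, we may make the $\mathsf E_N$ pairwise disjoint. The points $c_\epsilon$ then form a single slow scale net. By Step 1, $d_N(\epsilon,c_\epsilon)$ is negligible for some $N$, which is a contradiction.

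Fix $N$ as in the claim. Choose a negligible net $\nu$ with $\nu>\sup_{c\in Q}d_N(\epsilon,c)$. For fixed $v$, the inequality $\|T(c)^*v-g\|<\nu$ is an open condition on $c$. By compactness of $Q$, there is a Borel map $v:Q\to\mathcal S$ with finitely many values such that
$$\|v(c)\|\le\epsilon^{-N},\qquad\|T(c)^*v(c)-g\|<\nu.$$
Let $F(c)=(g,v(c))$. For $w\in\mathcal S$ and $c\in Q$,
$$F(c)-(w,g)=(g-T(c)w,v(c))+(w,T(c)^*v(c)-g).$$
Therefore
$$
|F(c)-(w,g)|\le\epsilon^{-N}\|T(c)w-g\|+\nu\|w\|. \tag{5.7}
$$
Together with (5.5) and (5.6), this shows that $\oint_{\partial Q}F\,dc\to2\pi i$.

*Step 4: subdivision.* For small $\epsilon$ we thus have $|\oint_{\partial Q}F\,dc|\ge1$. Repeated subdivision into four gives nested closed squares $Q^l$, of side $2^{1-l}\varrho$, with
$$
\Big|\oint_{\partial Q^l}F\,dc\Big|\ge4^{-l},\qquad l=0,1,2,\dots \tag{5.8}
$$
Their common point $c_\epsilon$ is a slow scale net.

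Apply Step 1 twice. We find $u_0,u_1\in\mathcal E^\infty_{\mathcal S}$ such that $T(c_\epsilon)u_0-g$ and $T(c_\epsilon)u_1+(I+E)u_0$ are negligible in $L^2$. For $w=u_0+(c-c_\epsilon)u_1$ we then have
$$
T(c)w-g=(c-c_\epsilon)^2(I+E)u_1,
$$
up to an error that is negligible in $L^2$, uniformly for $c\in Q$. By (5.7), there are $N'>0$ and a negligible net $\nu'$ such that
$$
|F(c)-(u_0,g)-(c-c_\epsilon)(u_1,g)|\le\epsilon^{-N'}|c-c_\epsilon|^2+\nu',\qquad c\in Q.
$$
An affine function of $c$ has integral zero over $\partial Q^l$. So (5.8) gives, for all $l$,
$$
1\le64\cdot2^{-l}\varrho^3\epsilon^{-N'}+8\cdot2^l\varrho\,\nu'.
$$
Choose $l=l(\epsilon)$ with $\epsilon^{N'+1}\le2^{-l}<2\epsilon^{N'+1}$. The right side then tends to zero, a contradiction. ∎

## 6. Characterizations and results of regularity

We can now prove the main results.

**Theorem 6.1.** *For $a\in\Gamma_+$ the following are equivalent:*

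i) *$a$ satisfies $(H)$;*

ii) *$\mathrm{Op}(\tilde a)$ is globally hypoelliptic for every admissible perturbation $\tilde a$ of $a$.*

*The implication* i) ⇒ ii) *holds for all $a\in\Gamma_0$.*

*Proof.* Propositions 4.1 and 4.2 give i) ⇒ ii). Proposition 5.1 gives the converse. ∎

**Theorem 6.2.** *For $a\in\Gamma_+$ the following are equivalent:*

i) *$a$ satisfies $(H^+)$;*

ii) *$\mathrm{Op}(\tilde a)$ has a parametrix for every admissible perturbation $\tilde a$ of $a$;*

iii) *$\mathrm{Op}(a+c\,\partial^\gamma a)$ has a parametrix for every $\gamma\ne0$ and every slow scale net of complex numbers $c$.*

*The implication* i) ⇒ ii) *holds for all $a\in\Gamma_0$.*

*Proof.* Propositions 4.1 and 4.3 give i) ⇒ ii), and ii) ⇒ iii) is trivial.

Assume iii). By Proposition 5.2, $(H)$ holds, so only (3.3) remains to be proved. Let $P$ be a parametrix of $A$, and let $m,N$ be the exponents of its symbol in (3.1).

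Fix $0<\delta<M$, and let $z=z_\epsilon$ minimize $\langle z\rangle^m|a_\epsilon(z)|$ on $\Omega_\epsilon(\delta,M)$. By (3.2) and (2.6), $(Ag_z,P^*g_z)\to1$. On the other hand, (4.1), (2.1) and (2.2) give, for small $\epsilon$,
$$
\|Ag_z\|_0\le2|a(z)|,\qquad\|P^*g_z\|_0\le C\epsilon^{-N}\langle z\rangle^m .
$$
Thus (3.3) holds with $L=N+m+1$, which does not depend on $\delta$ or $M$. ∎

We turn to tempered generalized functions. Let $\varphi\in\mathcal S$ be a mollifier with integral one and vanishing higher moments, and put
$$\Phi u=(u_\epsilon\,\hat\varphi(\epsilon\,\cdot))_\epsilon .$$
Then $\Phi$ maps $\mathcal G_{\tau,\mathcal S}$ into $\mathcal G_{\mathcal S}$. Also $\Phi u=_{g.t.d.}u$, because $(\hat\varphi(\epsilon\,\cdot)-1)\psi$ is negligible for $\psi\in\mathcal S$.

The operator attached to $a$ in [3] is $A_\varphi=A\Phi$. The operators with $\mathcal S$-regular kernel of [3] are those of the form $R_\varphi=R\Phi$.

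**Theorem 6.3.** *Let $a\in\Gamma_0$ and $u\in\mathcal G_{\tau,\mathcal S}$.*

i) *Assume $(H_w)$. There are $P$ with symbol in $\Gamma_0$ and $R_1,R_2$ with $\mathcal S$-regular kernel such that*
$$P_\varphi A_\varphi=_{g.t.d.}I+R_{1,\varphi},\qquad A_\varphi P_\varphi=_{g.t.d.}I+R_{2,\varphi}.$$
*If $A_\varphi u$ is weakly equal to an element of $\mathcal G^\infty_{\mathcal S}$, then so is $u$.*

ii) *Assume $(H)$. Then $A_\varphi u\in\mathcal G^\infty_{\mathcal S}$ if and only if $\Phi u\in\mathcal G^\infty_{\mathcal S}$.*

iii) *Assume $(H)$, and suppose that there are $C_0,M,L,\kappa>0$ such that, for all $\epsilon\in(0,1]$,*
$$
|a_\epsilon(z)|\ge|z|^{-L},\qquad|\nabla a_\epsilon(z)|\le|z|^{-\kappa}|a_\epsilon(z)|\qquad\text{for }|z|\ge C_0\epsilon^{-M}. \tag{6.1}
$$
*If $(A_\epsilon u_\epsilon)_\epsilon\in\mathcal E^\infty_{\mathcal S}$, then $u\in\mathcal G^\infty_{\mathcal S}$.*

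*All three statements apply under* (1.1).

*Proof.* i) Let $P$ be the weak parametrix of Proposition 4.3. Since $P$ preserves weak equality,
$$
P\Phi A\Phi u=_{g.t.d.}PA\Phi u=_{g.t.d.}u+R_1\Phi u .
$$
The other product is treated in the same way. If $A_\varphi u=_{g.t.d.}v\in\mathcal G^\infty_{\mathcal S}$, then $u=_{g.t.d.}Pv-R_1\Phi u\in\mathcal G^\infty_{\mathcal S}$.

ii) Apply Proposition 4.2 to $\Phi u$, and recall that $A$ preserves $\mathcal G^\infty_{\mathcal S}$.

iii) Choose $N$ with $|(u_\epsilon,\psi)|\le C\epsilon^{-N}\|\psi\|_N$ for all $\psi\in\mathcal S$. We may assume $\kappa\le1$.

Let $|z|\ge C_1\epsilon^{-M}$, where $C_1$ is a large constant. By (6.1) and (2.2), Lemma 4.1 applies to $h=1/|z|$ and $b=a_\epsilon(z+\cdot)/a_\epsilon(z)$, with $\kappa/2$ in place of $\kappa$. The identity (4.3) for this choice gives, for all $k,q$,
$$
|(u,g_z)|\le C|z|^{L-k}\|Au\|_k+C\epsilon^{-N}|z|^{N-q}.
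$$
For the other values of $z$ we use $|(u,g_z)|\le C\epsilon^{-N}\langle z\rangle^N$.

It follows that $\sup_z\langle z\rangle^k|(u,g_z)|$ is moderate for every $k$. By (2.4), $u\in\mathcal G_{\mathcal S}$, and Proposition 4.2 applies.

Finally, (1.1) implies $(H^+)$. It also implies (6.1), with $M=1$, $\kappa=\mu\rho/2$, $L=N+|l|+1$ and $C_0$ large. ∎

Part i) gives the weak parametrix and the weak regularity of [3, Theorems 8.1 and 8.2] under $(H_w)$. It also allows weak equations, which [3] treats only for symbols independent of $\epsilon$. Under these weaker hypotheses we obtain $P$ only with symbol in $\Gamma_0$, and we do not claim that $(H_w)$ is necessary.

In part ii), $\Phi u$ cannot in general be replaced by $u$. Indeed, if $\hat\varphi$ has compact support, $\Phi$ annihilates a bump function centred at distance $\epsilon^{-2}$ from the origin. Part iii) removes the words "in the weak sense" from the regularity result for differential operators in [3, Proposition 8.5].

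**Example 1.** Let $Q\ge0$ be a nonzero degenerate quadratic form on $\mathbb R^{2n}$, and let $a_\epsilon=1+\epsilon^2Q$. This includes $1-\epsilon^2\Delta$ and the analogous operator built on the twisted Laplacian.

Since $|\nabla Q|\le C\sqrt Q$, we have $|\nabla a_\epsilon|\le C\epsilon a_\epsilon$. So $(H^+)$ holds. For fixed $\epsilon$, however, $\nabla a_\epsilon/a_\epsilon$ is invariant under translations along the kernel of $Q$, and so does not tend to zero at infinity. Hence (1.1) fails for every weight function, even with slow scale radius and constants.

**Example 2.** Let
$$
a_\epsilon(z)=\exp\Big(-\frac{\log^2\langle z\rangle}{1+|\log\epsilon|}\Big).
$$
Then $a\in\Gamma_1$. On $\Omega_\epsilon(\delta,M)$ we have $a_\epsilon\ge\epsilon^{M^2+1}$ and $|\nabla a_\epsilon|\le C_M\epsilon^\delta a_\epsilon$ for small $\epsilon$. Thus $(H)$ holds.

At $|z|=\epsilon^{-M}$ we have $a_\epsilon=\epsilon^{M^2+o(1)}$, so (3.3) fails for every fixed $L$ once $M$ is large. By Theorem 6.1 and the proof of Theorem 6.2, $A$ is globally hypoelliptic but has no parametrix.

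**Example 3.** Let $\mathcal H=-\Delta+|x|^2$, and let $\lambda_\epsilon=2\lfloor\epsilon^{-2}\rfloor+n$, which is an eigenvalue of $\mathcal H$.

The symbol of $\mathcal H-\lambda_\epsilon$ satisfies $(H_w)$ with any $M<1$. Yet the normalized eigenfunctions give an element of $\mathcal G_{\mathcal S}\setminus\mathcal G^\infty_{\mathcal S}$ in the kernel of this operator. So weak regularity does not imply exact regularity.

For $s\ge0$, the symbol of $A=\mathcal H-\lambda_\epsilon+i\epsilon^{-s}$ satisfies $(H)$ precisely when $s>1$. To see this, note that $|\nabla a/a|$ has size $\epsilon^{s-1}$ on $|z|^2=\lambda_\epsilon$, and is $O(\epsilon^{s-1}+|z|^{-1})$ everywhere. For $0\le s\le1$ the operator is nevertheless globally hypoelliptic, because $\|\mathcal H^ku\|_0\le\epsilon^s\|\mathcal H^kAu\|_0$ for all $k$. The perturbations therefore cannot be omitted from Theorem 6.1.

We end with differential operators. Their perturbations in Theorem 6.2 iii) are again differential operators.

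**Corollary 6.1.** *Let $a_\epsilon(z)=\sum_{|\alpha|\le m}c_{\alpha,\epsilon}z^\alpha$ have moderate coefficients. Let $d_\epsilon(z)$ be the distance from $z$ to the zero set of $a_\epsilon$ in $\mathbb C^{2n}$. All the statements of Theorems 6.1 and 6.2 are equivalent to the conjunction of the following two conditions:*

- *there is $N$ such that $\max_\alpha|c_{\alpha,\epsilon}|\ge\epsilon^N$ for small $\epsilon$;*
- *for all $0<\delta<M$ there is $\kappa>0$ such that $d_\epsilon\ge\epsilon^{-\kappa}$ on $\Omega_\epsilon(\delta,M)$ for small $\epsilon$.*

*Proof.* By [8, Lemma 11.1.4], if $a_\epsilon$ is nonconstant and $a_\epsilon(z)\neq0$, then
$$
C^{-1}\le d_\epsilon(z)\sum_{\gamma\ne0}\big|\partial^\gamma a_\epsilon(z)/a_\epsilon(z)\big|^{1/|\gamma|}\le C,
$$
where $C$ depends only on $m$ and $n$. If $a_\epsilon$ is a nonzero constant, then $d_\epsilon=\infty$.

Assume $(H)$. The second condition follows from (4.2). The first follows from $|a_\epsilon(z)|\le C\langle z\rangle^m\max_\alpha|c_{\alpha,\epsilon}|$.

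Conversely, the second condition gives $|\partial^\gamma a_\epsilon|\le C\epsilon^{\kappa|\gamma|}|a_\epsilon|$ on each annulus. Expanding $a_\epsilon$ about a point $z$ of the annulus, we get
$$\max_\alpha|c_{\alpha,\epsilon}|\le C\langle z\rangle^m|a_\epsilon(z)|.$$
With the first condition this proves $(H^+)$, which in turn implies $(H)$. ∎
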